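\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\pfa}{\mathsf{PFA}}
\newcommand{\ps}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bsl}{\setminus}
\newcommand{\seq}{\subseteq}
\newcommand{\es}{\emptyset}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\fl}[2]{\lfloor #1\rfloor_{#2}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{notation}[definition]{Notation}

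\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title[No Lindel\"of Subspace of Size $\aleph_1$]{An Indestructible Lindel\"of Space with no Lindel\"of Subspace of Size $\aleph_1$: A ZFC Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A reflection theorem says that a property of a large space is shared by one of its small subspaces. Hajnal and Juh\'asz asked in 1976 whether the Lindel\"of property reflects to subspaces of size $\aleph_1$. Koszmider and Tall forced a counterexample and left open whether there is one in $\zfc$. In this paper we construct such a space in $\zfc$. It is a zero-dimensional Hausdorff $P$-space which is Lindel\"of in every forcing extension, and all of its uncountable Lindel\"of subspaces have size $\mathfrak{b}(\om_1)\geq\aleph_2$. If $2^{\aleph_1}=\aleph_2$, then the space has size $\aleph_2$.
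\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A L\"owenheim--Skolem argument starts from a large structure with some property and, by closing off under a few functions, produces a substructure of a prescribed size with the same property. Covering properties of topological spaces resist this treatment, because an open cover of a subspace need not come from a cover of the whole space. For compactness the failure is classical: $\beta\om$ has no countably infinite compact subspace. For the Lindel\"of property, which every countable space has, the first size of interest is $\aleph_1$. Here small subspaces are usually easy to find. For instance, it is enough for the space to contain a convergent $\om_1$-sequence or an uncountable hereditarily Lindel\"of subspace.

Hajnal and Juh\'asz (\cite{HJ}) proved from $\ch$ that every uncountable compact Hausdorff space has a Lindel\"of subspace of size $\aleph_1$, and they raised the corresponding question for Lindel\"of spaces, already for spaces of size $\aleph_2$ under the $\gch$. Baumgartner and Tall (\cite{BT}) obtained positive answers for several classes of spaces. Koszmider and Tall (\cite{KT}) then forced a regular Lindel\"of $P$-space of size $\aleph_2$ with no Lindel\"of subspace of size $\aleph_1$. They showed that a $P$-space of that size with these properties cannot be found in $\zfc$ alone, and they left open whether \emph{some} uncountable Lindel\"of space without a Lindel\"of subspace of size $\aleph_1$ can be. We refer to \cite{Tall} for a survey of this and neighboring problems, and to Dow and Hart (\cite{DowHart}) for the related question of when each set of size $\aleph_1$ is contained in a Lindel\"of subspace of that size.

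The usual route to the consistency of a topological reflection statement (see \cite{DowTwo}) has two parts:
\begin{enumerate}
    \item collapsing a large cardinal, so that a given space becomes small in a further extension, and
    \item proving that the further extension preserves the property under study.
\end{enumerate}
For the Lindel\"of property, a good deal is now known about the second part. Generalizing work of Dow, Marun (\cite{Marun}) and independently Gilton and Holshouser (\cite{GH}) showed that strongly proper posets preserve Lindel\"of spaces. Gilton (\cite{Gilton}) proved an iteration theorem for proper posets which preserve a given Lindel\"of space $Y$, obtained the consistency of the forcing axiom $\pfa_L(Y)$ for such posets, and asked what these axioms imply. Lambie-Hanson and Marun (\cite{LHM}) showed that a winning strategy for the second player in the Rothberger game persists in every forcing extension. One might hope that tools like these would produce a model in which the question of Hajnal and Juh\'asz has a positive answer.\\

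In this work we show that there is no such model. We construct, in $\zfc$, \emph{an uncountable regular Lindel\"of space with no Lindel\"of subspace of size $\aleph_1$}; see Theorem \ref{theorem:main}. The space is a $P$-space, and no forcing destroys its Lindel\"of property. Its size is the bounding number $\mathfrak{b}(\om_1)$, which lies between $\aleph_2$ and $2^{\aleph_1}$, and each of its uncountable Lindel\"of subspaces has this same size. In particular, the $\gch$ implies that there is a counterexample of size $\aleph_2$. We do not obtain size $\aleph_2$ outright, and by the result of \cite{KT} mentioned above, this would be impossible with a $P$-space.

Here is the idea. Take a sequence of clubs in $\om_1$ which decreases modulo countable sets and cannot be continued. If we round a countable ordinal down into thinner and thinner clubs, then the result can drop only finitely many times. The points of our space are the countably complete ultrafilters on a $\sigma$-algebra which records where these drops occur. Since the drops are finite in number, each point has a finite description, and this makes the space Lindel\"of. Since the sequence of clubs cannot be continued, every uncountable set of countable ordinals has limit points with drops arbitrarily far along the sequence, and so it has a large closure. Finally, we build into the $\sigma$-algebra a family of regressive functions which convert the locations of drops back into countable ordinals. These transfer the conclusion about closures to all uncountable subsets of the space.

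The setting of Lindel\"of $P$-spaces is taken from \cite{KT}. Rounding down along decreasing clubs is familiar from Shelah's club guessing arguments (\cite{Shelah}), and the finite descriptions were suggested by Kunen's analysis of the measures on $\om_1$ under determinacy (see \cite{Jackson}). We verify the Lindel\"of property by the method of elementary submodels (\cite{DowSubmodels}). Our proofs do not depend on any results from these sources.

The paper proceeds as follows. Section \ref{Section:background} collects the topological definitions and fixes the sequence of clubs. In Section \ref{Section:rounding} we define the sets and the regressive functions which record the drops. In Section \ref{Section:space} we define the space and describe its points. Section \ref{Section:preservation} shows that the space is Lindel\"of and stays so after forcing. In Section \ref{Section:subspaces} we compute the sizes of its Lindel\"of subspaces and deduce the main theorem. Section \ref{Section:questions} records some consequences and questions.

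\section{Background Definitions}\label{Section:background}

We work in $\zfc$ throughout. We begin with the topological notions.

\begin{definition}\hfill
\begin{itemize}
    \item A space is \emph{Lindel\"of} if each of its open covers has a countable subcover.
    \item A space is \emph{Rothberger} if, given open covers $\cU_n$ for $n<\om$, one can choose $U_n\in\cU_n$ so that $\{U_n:n<\om\}$ is a cover.
    \item A space is a \emph{$P$-space} if countable intersections of open sets are open.
\end{itemize}
\end{definition}

Every Rothberger space is Lindel\"of. As in \cite{Gilton}, when we consider a ground model space in a forcing extension, we keep the same points and use the ground model open sets as a base. The following fact is well known.

\begin{lemma}\label{lemma:closed}
A Lindel\"of subspace $L$ of a Hausdorff $P$-space is closed.
\end{lemma}
\begin{proof}
Let $x\notin L$. Cover $L$ by countably many open sets, each of which is disjoint from some neighborhood of $x$. The intersection of these neighborhoods is a neighborhood of $x$ which misses $L$.
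\end{proof}

We turn to the clubs. For $A,B\seq\om_1$, write $A\seq^*B$ if $A\bsl B$ is countable. A \emph{pseudo-intersection} of a family of subsets of $\om_1$ is an \emph{uncountable} $Y\seq\om_1$ so that $Y\seq^*C$ for every $C$ in the family.

\begin{notation}
Let $\lam$ be the least size of a family of clubs in $\om_1$ which has no pseudo-intersection.
\end{notation}

This is one of the standard descriptions of $\mathfrak{b}(\om_1)$, the least size of a family of functions from $\om_1$ to $\om_1$ which is unbounded modulo countable sets. It is the only description that we use.

\begin{lemma}\label{lemma:tower}
The cardinal $\lam$ is well defined and regular, and $\aleph_2\leq\lam\leq 2^{\aleph_1}$. Moreover, there is a sequence $\la C_\al:\al<\lam\ra$ of clubs in $\om_1$, each containing $0$, so that
\begin{enumerate}
    \item $C_\be\seq^*C_\al$ whenever $\al<\be<\lam$, and
    \item $\{C_\al:\al<\lam\}$ has no pseudo-intersection.
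\end{enumerate}
\end{lemma}
\begin{proof}
For an uncountable $Y\seq\om_1$, let $Y'$ be the club of countable limit points of $Y$. Since $Y\bsl Y'$ is uncountable, the family of all clubs has no pseudo-intersection. Thus $\lam$ exists and is at most $2^{\aleph_1}$. Diagonal intersections show that $\lam\geq\aleph_2$.

Let $\{K_\al:\al<\lam\}$ be a family of clubs with no pseudo-intersection. Given $\be<\lam$ and $\la C_\al:\al<\be\ra$, use the minimality of $\lam$ to find a pseudo-intersection $Y$ of these clubs, and set $C_\be:=\{0\}\cup(K_\be\cap Y')$. For $\al<\be$ we have $Y'\seq^*C_\al$, because $Y\seq^*C_\al$ and $C_\al$ is closed. This gives (1), and (2) holds since $C_\be\seq^*K_\be$ for all $\be$. By (1) and (2), no cofinal subsequence has a pseudo-intersection. Hence $\lam$ is regular.
\end{proof}

We fix such a sequence $\la C_\al:\al<\lam\ra$ for the rest of the paper.

\section{Rounding Down into Clubs}\label{Section:rounding}

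In this section we define the sets and functions which will generate our $\sigma$-algebra.

\begin{notation}
If $C$ is a club containing $0$ and $\xi<\om_1$, let
$$
\fl{\xi}{C}:=\max(C\cap(\xi+1)).
$$
For $\al<\lam$, we abbreviate $\fl{\xi}{C_\al}$ by $\fl{\xi}{\al}$.
\end{notation}

\begin{lemma}\label{lemma:floors}
Let $C$ and $D$ be clubs containing $0$.
\begin{enumerate}
    \item The map $\xi\mapsto\fl{\xi}{C}$ is countable-to-one.
    \item If $C\seq D$, then $\fl{\xi}{C}\leq\fl{\xi}{D}$ for all $\xi$.
    \item If $C\seq^*D$, then $\fl{\xi}{C}\leq\fl{\xi}{D}$ for all but countably many $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) holds because $C$ is unbounded. The inequality in (2) and (3) holds whenever $\fl{\xi}{C}\in D$. This gives (2) and, together with (1), it gives (3).
\end{proof}

The next sets record that nothing drops between two given stages.

\begin{definition}
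For $\al<\be<\lam$, let
$$
E_{\al,\be}:=\{\xi<\om_1:\fl{\xi}{\al}=\fl{\xi}{\be}\}.
$$
\end{definition}

We also need to locate the drops which occur just below a stage of cofinality $\om_1$. Let $S:=\{\be<\lam:\operatorname{cf}(\be)=\om_1\}$, and for each $\be\in S$ fix a strictly increasing, cofinal map $\ell_\be:\om_1\to\be$. We adjust the clubs along $\ell_\be$ so that they literally decrease and contain $C_\be$.

\begin{definition}\label{def:jumps}
For $\be\in S$ and $\zeta<\om_1$, let
$$
D^\be_\zeta:=C_\be\cup\bigcap_{\eta\leq\zeta}C_{\ell_\be(\eta)}.
$$
For $\xi<\om_1$, let
$$
J_\be(\xi):=\left\{\zeta:0<\zeta<\xi\text{ and }\fl{\xi}{D^\be_\zeta}<\fl{\xi}{D^\be_\eta}\text{ for all }\eta<\zeta\right\}.
$$
The set $J_\be(\xi)$ is finite, since there is no infinite decreasing sequence of ordinals. For $k<\om$, define $g_{\be,k}:\om_1\to\om_1$ as follows. If $|J_\be(\xi)|>k$, then $g_{\be,k}(\xi)$ is the $k$th element of $J_\be(\xi)$, counting from $0$. Otherwise $g_{\be,k}(\xi):=0$.
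\end{definition}

The following features are immediate from the definition and from Lemmas \ref{lemma:tower} and \ref{lemma:floors}.

\begin{remark}\label{remark:basic}
Let $\be\in S$.
\begin{enumerate}
    \item For all $\xi$ and all $\eta\leq\zeta<\om_1$, we have $\fl{\xi}{\be}\leq\fl{\xi}{D^\be_\zeta}\leq\fl{\xi}{D^\be_\eta}$.
    \item For each $\zeta$, the clubs $D^\be_\zeta$ and $C_{\ell_\be(\zeta)}$ differ by a countable set. Hence $\fl{\xi}{D^\be_\zeta}=\fl{\xi}{\ell_\be(\zeta)}$ for all but countably many $\xi$.
    \item If $\xi>0$, then $g_{\be,k}(\xi)<\xi$.
    \item $g_{\be,k}(\xi)=0$ iff $|J_\be(\xi)|\leq k$.
\end{enumerate}
\end{remark}

\section{Basic Features of the Space $X$}\label{Section:space}

In this section we define the space, and we show that each of its points is determined by a finite amount of information.

\begin{definition}\label{def:space}
Let $\cA$ be the smallest $\sigma$-algebra of subsets of $\om_1$ so that
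\begin{itemize}
    \item $\cA$ contains every singleton and every set $E_{\al,\be}$, and
    \item $g_{\be,k}^{-1}[A]\in\cA$ whenever $A\in\cA$, $\be\in S$, and $k<\om$.
\end{itemize}
Let $X$ be the set of ultrafilters of $\cA$ which are \emph{countably complete}, that is, closed under countable intersections. We topologize $X$ by taking as a base the sets
$$
[A]:=\{x\in X:A\in x\},\qquad A\in\cA.
$$
\end{definition}

Each $[A]$ is clopen, these sets separate points, and $\bigcap_n[A_n]=[\bigcap_nA_n]$. Thus $X$ is a zero-dimensional Hausdorff $P$-space. We will often use that if $x\in X$ contains the union of countably many members of $\cA$, then it contains one of them.

\begin{notation}
For $\xi<\om_1$, let $\hat\xi:=\{A\in\cA:\xi\in A\}$. Let $I:=\{\hat\xi:\xi<\om_1\}$ and $X^*:=X\bsl I$. For $\be\in S$ and $k<\om$, define $\hat g_{\be,k}:X\to X$ by
$$
\hat g_{\be,k}(x):=\{A\in\cA:g_{\be,k}^{-1}[A]\in x\}.
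$$
\end{notation}

Note that $I$ is a dense set of isolated points and that every $x\in X^*$ contains all of the co-countable sets. Each $\hat g_{\be,k}$ is continuous, and $\hat g_{\be,k}(x)=\hat\zeta$ iff $g_{\be,k}^{-1}[\{\zeta\}]\in x$.

Our first task is to attach a finite set of drops to each point of $X^*$.

\begin{definition}
Given a finite $d\seq\lam\bsl\{0\}$, let $\cE(d)$ consist of the following members of $\cA$:
\begin{itemize}
    \item the co-countable subsets of $\om_1$;
    \item the sets $E_{\al,\be}$, for $\al<\be<\lam$ with $d\cap(\al,\be]=\es$;
    \item the sets $\om_1\bsl E_{\al,\be}$, for $\al<\be<\lam$ with $d\cap(\al,\be]\neq\es$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lemma:drops}
For each $x\in X^*$, there is a unique finite $d(x)\seq\lam\bsl\{0\}$ so that $\cE(d(x))\seq x$.
\end{lemma}
\begin{proof}
For $\al,\be<\lam$, write $\al\sim\be$ if $\{\xi:\fl{\xi}{\al}=\fl{\xi}{\be}\}\in x$. This is an equivalence relation. If $\al<\ga<\be$, then $\fl{\xi}{\be}\leq\fl{\xi}{\ga}\leq\fl{\xi}{\al}$ for all but countably many $\xi$. Since $x\in X^*$, it follows that the equivalence classes are intervals.

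Suppose that $\al_0<\al_1<\cdots$ were pairwise inequivalent. By countable completeness, there would be a single $\xi$ with $\fl{\xi}{\al_{n+1}}<\fl{\xi}{\al_n}$ for all $n$, which is absurd. So there are only finitely many classes. Now $\cE(d)\seq x$ holds exactly when $d$ is the set of nonzero least elements of classes.
\end{proof}

The next lemma relates the drops to the sets $J_\be(\xi)$. Its first part will show that only finitely many $\be\in S$ matter for any one point. Its second part will be used in Section \ref{Section:subspaces} to turn drops into countable ordinals.

\begin{lemma}\label{lemma:jumps}
Let $d\seq\lam\bsl\{0\}$ be finite, let $\cF$ be a countably complete filter of $\cA$ with $\cE(d)\seq\cF$, and let $\be\in S$.
\begin{enumerate}
    \item If $\be\notin d$, then the map $\xi\mapsto J_\be(\xi)$ is constant on some member of $\cF$.
    \item Suppose that $\ga\in d$ and $\ell_\be(0)<\ga<\be$, and let $\zeta$ be least with $\ga\leq\ell_\be(\zeta)$. Then $\zeta\in J_\be(\xi)$ for all $\xi$ in some member of $\cF$.
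\end{enumerate}
\end{lemma}
\begin{proof}
Write $\ell$ for $\ell_\be$ and $D_\eta$ for $D^\be_\eta$. Let $\rho<\om_1$. By Remark \ref{remark:basic}(2) and countable completeness, there is $B_\rho\in\cF$ so that every $\xi\in B_\rho$ satisfies the following:
\begin{itemize}
    \item $\xi>\rho$;
    \item $\fl{\xi}{D_\eta}=\fl{\xi}{\ell(\eta)}$ for all $\eta\leq\rho$;
    \item for all $\eta<\zeta\leq\rho$, we have $\xi\in E_{\ell(\eta),\ell(\zeta)}$ iff $d\cap(\ell(\eta),\ell(\zeta)]=\es$.
\end{itemize}
Since $\fl{\xi}{D_\eta}$ is non-increasing in $\eta$, we conclude that for $\xi\in B_\rho$ and $0<\zeta\leq\rho$,
\begin{equation}\tag{$*$}
\zeta\in J_\be(\xi)\quad\text{iff}\quad d\cap(\ell(\eta),\ell(\zeta)]\neq\es\text{ for all }\eta<\zeta.
\end{equation}
Item (2) follows by taking $\rho=\zeta$, because $\zeta>0$ and $\ga\in(\ell(\eta),\ell(\zeta)]$ for all $\eta<\zeta$.

For (1), choose $\rho$ so that $d\cap(\ell(\rho),\be]=\es$. This is possible since $d$ is finite and $\be\notin d$. Then $B:=B_\rho\cap E_{\ell(\rho),\be}$ is in $\cF$. For $\xi\in B$ and $\zeta>\rho$, Remark \ref{remark:basic}(1) gives
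$$
\fl{\xi}{\be}\leq\fl{\xi}{D_\zeta}\leq\fl{\xi}{D_\rho}=\fl{\xi}{\ell(\rho)}=\fl{\xi}{\be}.
$$
Thus $\fl{\xi}{D_\zeta}=\fl{\xi}{D_\rho}$, and so $\zeta\notin J_\be(\xi)$. Hence for $\xi\in B$, the set $J_\be(\xi)$ is completely described by $(*)$, whose right-hand side does not depend on $\xi$.
\end{proof}

We can now say what information determines a point.

\begin{definition}\label{def:code}
A \emph{code} is a pair
$$
c=(d,\la x_{\be,k}:\be\in d\cap S,\ k<\om\ra),
$$
where $d\seq\lam\bsl\{0\}$ is finite, each $x_{\be,k}$ is a point of $X$, and $x_{\be,k}=\hat 0$ for all but finitely many pairs $(\be,k)$. We call the points $x_{\be,k}$ the \emph{entries} of $c$, and we set
$$
\cE(c):=\cE(d)\cup\{g_{\be,k}^{-1}[A]:\be\in d\cap S,\ k<\om,\ A\in x_{\be,k}\}.
$$
For $x\in X^*$, let $c(x):=(d(x),\la\hat g_{\be,k}(x):\be\in d(x)\cap S,\ k<\om\ra)$.
\end{definition}

\begin{lemma}\label{lemma:codes}\hfill
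\begin{enumerate}
    \item Let $c$ be a code, and suppose that every countable subfamily of $\cE(c)$ has nonempty intersection. Then the countably complete filter of $\cA$ generated by $\cE(c)$ is an ultrafilter.
    \item For each $x\in X^*$, $c(x)$ is a code, and the map $x\mapsto c(x)$ is one-to-one.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), write $c$ as in Definition \ref{def:code}. Let $\cF$ consist of the members of $\cA$ which include the intersection of some countable subfamily of $\cE(c)$. This is a proper, countably complete filter. Hence the collection $\cB$ of those $A\in\cA$ for which $A\in\cF$ or $\om_1\bsl A\in\cF$ is a $\sigma$-algebra. Since $\cE(d)\seq\cF$, it contains the singletons and the sets $E_{\al,\be}$.

Now let $A\in\cA$, $\be\in S$, and $k<\om$. If $\be\in d$, then $g_{\be,k}^{-1}[A]\in\cB$ because $x_{\be,k}$ is an ultrafilter. If $\be\notin d$, then by Lemma \ref{lemma:jumps}(1), $g_{\be,k}$ is constant on a member of $\cF$, and again $g_{\be,k}^{-1}[A]\in\cB$. By the minimality of $\cA$, we have $\cB=\cA$.

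For (2), fix $x\in X^*$. For each $\be\in S$, Remark \ref{remark:basic}(4) shows that the sets $g_{\be,k}^{-1}[\{0\}]$ increase with $k$ and have union $\om_1$. So $\hat g_{\be,k}(x)=\hat 0$ for all large $k$, and $c(x)$ is a code. Since $\cE(c(x))\seq x$, part (1) applies to $c(x)$. The ultrafilter which it gives is contained in $x$ and so equals $x$. Thus $x$ can be recovered from $c(x)$.
\end{proof}

The entries of a code are themselves points, and they may have codes of their own. We finish the section by showing that this unfolding stops.

\begin{notation}
Let $X_0:=I$, and for $n<\om$, let
$$
X_{n+1}:=I\cup\{x\in X^*:\text{every entry of }c(x)\text{ is in }X_n\}.
$$
\end{notation}

\begin{lemma}\label{lemma:levels}
$X=\bigcup_{n<\om}X_n$, and $|X|\leq\lam$.
\end{lemma}
\begin{proof}
The sets $X_n$ increase with $n$, and a code has only finitely many distinct entries. So if a point $x$ lies outside $\bigcup_nX_n$, then $x\in X^*$, and some entry of $c(x)$ also lies outside $\bigcup_nX_n$. Starting from such a point $x_0$, we would obtain points $x_n\in X^*$ and functions $f_n$, each of the form $g_{\be,k}$, with $x_{n+1}=\hat f_n(x_n)$. Let $w_0$ be the identity on $\om_1$, and let $w_{n+1}:=f_n\circ w_n$. Since $\om_1\bsl\{0\}\in x_n$, we have $w_n^{-1}[\om_1\bsl\{0\}]\in x_0$ for all $n$. Choose $\xi$ in the intersection of these sets. By Remark \ref{remark:basic}(3), the ordinals $w_n(\xi)$ strictly decrease, a contradiction.

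Finally, if $|X_n|\leq\lam$, then there are at most $\lam$-many codes with entries in $X_n$, and so $|X_{n+1}|\leq\lam$ by Lemma \ref{lemma:codes}(2). It follows by induction that $|X|\leq\lam$.
\end{proof}

\section{Preservation Properties of the Space $X$}\label{Section:preservation}

In this section we show that $X$ is Lindel\"of, both in $V$ and in all forcing extensions.

\begin{notation}
Fix a large enough regular cardinal $\theta$. A countable $M\prec H(\theta)$ is \emph{suitable} if it contains $\la C_\al:\al<\lam\ra$ and $\la\ell_\be:\be\in S\ra$, and hence also $\cA$ and $X$. For $x,y\in X$, we write $x\equiv_My$ if $x$ and $y$ contain the same members of $\cA\cap M$.
\end{notation}

The main point is that a suitable model already contains a copy of every point, as far as its own basic open sets can tell.

\begin{proposition}\label{prop:capture}
Let $M$ be suitable. For every $y\in X$, there is $x\in X\cap M$ so that $x\equiv_My$.
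\end{proposition}
\begin{proof}
Given $y$, the countably many sets in $y\cap M$ have a common element $\xi$, and then $y\equiv_M\hat\xi$. So it suffices to treat the points $\hat\xi$, which we do by induction on $\xi<\om_1$. If $\xi\in M$, then we take $x=\hat\xi$. Suppose, then, that $\xi\notin M$. Note that $\xi>0$ and that $\xi$ belongs to every co-countable subset of $\om_1$ in $M$. By Lemma \ref{lemma:floors}(3), the map $\al\mapsto\fl{\xi}{\al}$ is therefore non-increasing on $M\cap\lam$. Let
$$
d:=\{\ga\in M\cap\lam:\ga>0\text{ and }\fl{\xi}{\ga}<\fl{\xi}{\al}\text{ for all }\al\in M\cap\ga\}.
$$
This is a finite subset of $M$.

For $\be\in d\cap S$ and $k<\om$, set $\xi_{\be,k}:=g_{\be,k}(\xi)$. Since $\xi_{\be,k}<\xi$, the induction hypothesis gives $x_{\be,k}\in X\cap M$ with $x_{\be,k}\equiv_M\hat\xi_{\be,k}$. Whenever $\xi_{\be,k}=0$, we choose $x_{\be,k}=\hat 0$. By Remark \ref{remark:basic}(4), this covers all but finitely many pairs $(\be,k)$. Thus
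$$
c:=(d,\la x_{\be,k}:\be\in d\cap S,\ k<\om\ra)
$$
is a code, and it is in $M$ because it is definable from finitely many members of $M$.\\

\textbf{Claim:} $\xi$ belongs to every member of $\cE(c)\cap M$.\\

\emph{Proof of Claim:} By elementarity, each member of $\cE(c)\cap M$ has one of the forms listed in the definition of $\cE(c)$, with parameters from $M$. We have already dealt with the co-countable sets.

Let $\al<\be$ be in $M\cap\lam$. If there is $\ga\in d\cap(\al,\be]$, then $\fl{\xi}{\be}\leq\fl{\xi}{\ga}<\fl{\xi}{\al}$, so $\xi\notin E_{\al,\be}$. Conversely, if $\xi\notin E_{\al,\be}$, then the least $\ga\in M\cap\lam$ with $\fl{\xi}{\ga}=\fl{\xi}{\be}$ is in $d\cap(\al,\be]$. Thus $\xi\in E_{\al,\be}$ iff $d\cap(\al,\be]=\es$.

Lastly, let $\be\in d\cap S$, $k<\om$, and $A\in x_{\be,k}\cap M$. Then $\xi_{\be,k}\in A$ by the choice of $x_{\be,k}$, and so $\xi\in g_{\be,k}^{-1}[A]$. \hfill$\blacksquare$(Claim)\\

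A countable subfamily of $\cE(c)$ which is an element of $M$ is also a subset of $M$, and so its intersection contains $\xi$. By elementarity, \emph{every} countable subfamily of $\cE(c)$ has nonempty intersection. By Lemma \ref{lemma:codes}(1), $\cE(c)$ generates a point $x\in X$, and $x\in M$ since $c\in M$.

If $A\in x\cap M$, then by elementarity $A$ includes the intersection of a countable subfamily of $\cE(c)$ which is in $M$, and hence $\xi\in A$. Since $x$ is an ultrafilter and $\cA\cap M$ is closed under complements, this shows that $x\equiv_M\hat\xi$.
\end{proof}

\begin{corollary}\label{cor:lindelof}
$X$ is Lindel\"of.
\end{corollary}
\begin{proof}
Let $\cU\seq\cA$ be such that $\{[A]:A\in\cU\}$ covers $X$, and let $M$ be suitable with $\cU\in M$. Given $y\in X$, take $x\in X\cap M$ with $x\equiv_My$. By elementarity there is $A\in\cU\cap M$ with $A\in x$, and then $A\in y$. So $\{[A]:A\in\cU\cap M\}$ is a countable subcover.
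\end{proof}

Proposition \ref{prop:capture} also gives preservation under arbitrary forcing. This is close in spirit to the theorem of Lambie-Hanson and Marun on the Rothberger game (\cite{LHM}); in our case there is a short direct proof.

\begin{proposition}\label{prop:indestructible}
Every poset forces that $X$ is Rothberger, and hence Lindel\"of.
\end{proposition}
\begin{proof}
In $V$, fix an enumeration $\la x^M_i:i<\om\ra$ of $X\cap M$ for each suitable $M$. Fix also a map $n\mapsto(m(n),i(n))$ from $\om$ onto $\om\times\om$ with $m(n)\leq n$. Let $T$ be the tree of finite sequences $\la(M_n,A_n):n<r\ra$ so that
\begin{itemize}
    \item each $M_n$ is suitable,
    \item $A_n\in x^{M_{m(n)}}_{i(n)}$ for each $n<r$, and
    \item $M_n\cup\{A_n\}\seq M_{n+1}$ whenever $n+1<r$.
\end{itemize}
For $y\in X$, let $T_y$ be the subtree of sequences in which no $A_n$ belongs to $y$.

The tree $T_y$ has no infinite branch in $V$. Indeed, given a branch, $M:=\bigcup_nM_n$ would be suitable, and every $x\in X\cap M$ would contain some $A_n\in M\bsl y$. This contradicts Proposition \ref{prop:capture}. Therefore $T_y$ has a rank function in $V$, and so it has no infinite branch in any forcing extension.

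Now work in an extension $V[G]$, and let $\la\cU_n:n<\om\ra$ be open covers of $X$. The sets $[A]$, for $A\in\cA$, still form a base. We may thus recursively build an infinite branch $\la(M_n,A_n):n<\om\ra$ of $T$ so that each $[A_n]$ is contained in some $U_n\in\cU_n$. For any $y\in X$, this is not a branch of $T_y$, and so $y\in[A_n]$ for some $n$. Hence $\{U_n:n<\om\}$ covers $X$.
\end{proof}

\section{The Lindel\"of Subspaces of $X$}\label{Section:subspaces}

We return to $V$. There are two steps left: we show that uncountable subsets of $I$ have large closures, and then we reduce the case of an arbitrary uncountable set to this one.

\subsection{The Remaining Lemmas}

The first lemma is where we use that the clubs have no pseudo-intersection.

\begin{lemma}\label{lemma:largeclosure}
If $Y\seq I$ is uncountable, then $|\cl(Y)|\geq\lam$.
\end{lemma}
\begin{proof}
Fix $\al<\lam$. By Lemma \ref{lemma:floors}(1), the set $Z:=\{\fl{\xi}{\al}:\hat\xi\in Y\}$ is uncountable. By Lemma \ref{lemma:tower}, there is $\be>\al$ so that $Z\bsl C_\be$ is uncountable. If $\fl{\xi}{\al}\notin C_\be$, then $\xi\notin E_{\al,\be}$. Hence
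$$
Y_\al:=Y\cap[\om_1\bsl E_{\al,\be}]
$$
is an uncountable set of isolated points. Since $X$ is Lindel\"of, $Y_\al$ is not closed. Choose $x_\al\in\cl(Y_\al)\bsl Y_\al$. This point is not isolated, so $x_\al\in X^*$, and it lies in the closed set $[\om_1\bsl E_{\al,\be}]$. Therefore $d(x_\al)\cap(\al,\be]\neq\es$.

We have shown that the union of the finite sets $d(x)$, for $x\in\cl(Y)\cap X^*$, is unbounded in $\lam$. Since $\lam$ is regular, the lemma follows.
\end{proof}

\begin{lemma}\label{lemma:reduction}
If $Y\seq X$ is uncountable, then there is a continuous $w:X\to X$ so that $w[Y]\cap I$ is uncountable.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:levels}, we may shrink $Y$ and assume that $Y\seq X_n$ for some $n$. We argue by induction on $n$. Whenever $Y\cap I$ is uncountable, and in particular when $n=0$, the identity map works. So assume that the lemma holds for subsets of $X_n$, and let $Y\seq X_{n+1}\cap X^*$ be uncountable. Set $\Delta:=\bigcup_{y\in Y}d(y)$.

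Case 1: $\Delta$ is uncountable. Let $\Gamma$ consist of the first $\om_1$-many elements of $\Delta$, and let $\be:=\sup(\Gamma)$. Since $\lam\geq\aleph_2$ is regular, $\be\in S$. For each $\ga\in\Gamma$ above $\ell_\be(0)$, choose $y_\ga\in Y$ with $\ga\in d(y_\ga)$, and let $\zeta_\ga$ be least with $\ga\leq\ell_\be(\zeta_\ga)$. By Lemma \ref{lemma:jumps}(2), applied to the filter $y_\ga$,
$$
\bigcup_{k<\om}g_{\be,k}^{-1}[\{\zeta_\ga\}]\in y_\ga.
$$
So there is $k_\ga<\om$ with $\hat g_{\be,k_\ga}(y_\ga)=\hat\zeta_\ga$. Fix $k$ so that $k_\ga=k$ for uncountably many $\ga$. These $\ga$ are cofinal in $\be$, and so the corresponding $\zeta_\ga$ are cofinal in $\om_1$. Thus $w:=\hat g_{\be,k}$ works.

Case 2: $\Delta$ is countable. Shrinking $Y$, we may assume that $d(y)$ is a fixed set $d$ for all $y\in Y$. The map $y\mapsto c(y)$ is one-to-one, and only countably many codes with first coordinate $d$ have all of their entries in a given countable set. Hence there are $\be\in d\cap S$ and $k<\om$ so that $\hat g_{\be,k}[Y]$ is uncountable. This set is contained in $X_n$, since $Y\seq X_{n+1}$. Let $w'$ be the map which the induction hypothesis provides for it. Then $w:=w'\circ\hat g_{\be,k}$ works.
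\end{proof}

\subsection{Assembling the Proof}

We now have everything that we need for the main theorem.

\begin{theorem}\label{theorem:main}
There is a zero-dimensional Hausdorff $P$-space $X$ of size $\mathfrak{b}(\om_1)\geq\aleph_2$ so that
\begin{enumerate}
    \item $X$ is Lindel\"of, and it remains Lindel\"of (indeed Rothberger) in every forcing extension, and
    \item every uncountable Lindel\"of subspace of $X$ has size $\mathfrak{b}(\om_1)$.
\end{enumerate}
In particular, $\zfc$ proves that there is an uncountable regular Lindel\"of space with no Lindel\"of subspace of size $\aleph_1$.
\end{theorem}
\begin{proof}
Let $X$ be the space from Definition \ref{def:space}, and recall that $\lam=\mathfrak{b}(\om_1)$ is at least $\aleph_2$ by Lemma \ref{lemma:tower}. Item (1) is given by Corollary \ref{cor:lindelof} and Proposition \ref{prop:indestructible}.

For (2), let $L\seq X$ be an uncountable Lindel\"of subspace. By Lemma \ref{lemma:reduction}, there is a continuous $w:X\to X$ so that $w[L]\cap I$ is uncountable. The set $w[L]$ is Lindel\"of, and so it is closed by Lemma \ref{lemma:closed}. By Lemma \ref{lemma:largeclosure},
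$$
|L|\geq|w[L]|\geq|\cl(w[L]\cap I)|\geq\lam.
$$
On the other hand, $|L|\leq|X|\leq\lam$ by Lemma \ref{lemma:levels}. This proves (2), and taking $L=X$ shows that $|X|=\lam$.
\end{proof}

\section{Comments on Consequences and Questions}\label{Section:questions}

We first spell out what the theorem says about spaces of size $\aleph_2$.

\begin{corollary}
If $2^{\aleph_1}=\aleph_2$, and in particular under the $\gch$, there is a regular Lindel\"of $P$-space of size $\aleph_2$ with no Lindel\"of subspace of size $\aleph_1$. The same is true in every c.c.c.\ extension of a model of $2^{\aleph_1}=\aleph_2$.
\end{corollary}
\begin{proof}
It suffices to check that $\lam=\aleph_2$ in these models. In the first case this is Lemma \ref{lemma:tower}. In a c.c.c.\ extension, every club in $\om_1$ contains a ground model club. Since the family of all clubs has no pseudo-intersection, neither does the family of the $\aleph_2$-many ground model clubs.
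\end{proof}

Theorem \ref{theorem:main} also shows why better preservation theorems could not have led to a positive answer. Every poset preserves that $X$ is Lindel\"of, so for this space Gilton's axiom $\pfa_L(X)$ is just $\pfa$. Any collapse of $\lam$ to $\om_1$ turns $X$ into a Lindel\"of space of size $\aleph_1$, and yet in the ground model $X$ has no such subspace.

One form of the problem is not settled by our construction.

\begin{question}
Is it consistent that every regular Lindel\"of space of size exactly $\aleph_2$ has a Lindel\"of subspace of size $\aleph_1$?
\end{question}

By Theorem \ref{theorem:main}, a model of this statement must satisfy $\mathfrak{b}(\om_1)\geq\aleph_3$. Finally, since $X$ is a non-discrete $P$-space, it is not countably tight. This suggests combining the two properties studied in \cite{Gilton}.

\begin{question}
Does $\pfa$, or one of the axioms $\pfa_\Phi(Y)$ of \cite{Gilton}, imply that every uncountable, countably tight, regular Lindel\"of space has a Lindel\"of subspace of size $\aleph_1$?
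\end{question}

\begin{thebibliography}{99}

\bibitem{BT}
J. E. Baumgartner and F. D. Tall. Reflecting Lindel\"ofness. {\it Topology and its Applications} {\bf 122} (2002) 35--49.

\bibitem{DowSubmodels}
A. Dow. An introduction to applications of elementary submodels to topology. {\it Topology Proceedings} {\bf 13} (1988) 17--72.

\bibitem{DowTwo}
A. Dow. Two applications of reflection and forcing to topology. {\it General Topology and its Relations to Modern Analysis and Algebra VI (Prague, 1986)}. Heldermann, Berlin, 1988, 155--172.

\bibitem{DowHart}
A. Dow and K. P. Hart. Reflecting Lindel\"of and converging $\om_1$-sequences. {\it Fund. Math.} {\bf 224} (2014) 205--218.

\bibitem{Gilton}
T. Gilton. Forcing axioms for proper posets preserving a topological property: consistency results. arXiv preprint (2025).

\bibitem{GH}
T. Gilton and J. Holshouser. Preservation of topological properties by strongly proper forcings. {\it Topology and its Applications} {\bf 375} (2025) 109275.

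\bibitem{HJ}
A. Hajnal and I. Juh\'asz. Remarks on the cardinality of compact spaces and their Lindel\"of subspaces. {\it Proc. Amer. Math. Soc.} {\bf 59} (1976) 146--148.

\bibitem{Jackson}
S. Jackson. Structural consequences of AD. {\it Handbook of Set Theory}. Springer, Dordrecht, 2010, 1753--1876.

\bibitem{KT}
P. Koszmider and F. D. Tall. A Lindel\"of space with no Lindel\"of subspace of size $\aleph_1$. {\it Proc. Amer. Math. Soc.} {\bf 130} (2002) 2777--2787.

\bibitem{LHM}
C. Lambie-Hanson and P. Marun. Preservation of some topological properties under forcing. Preprint (2026), arXiv:2601.07624.

\bibitem{Marun}
P. Marun. Spaces, Trees, and Labelled Sets. PhD Thesis, Carnegie Mellon University, 2024.

\bibitem{Shelah}
S. Shelah. Cardinal Arithmetic. Oxford Logic Guides 29. Oxford University Press, 1994.

\bibitem{Tall}
F. D. Tall. Set-theoretic problems concerning Lindel\"of spaces. {\it Questions and Answers in General Topology} {\bf 29} (2011) 91--103.

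\end{thebibliography}
\end{document}
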